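\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\defi}[1]{\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Crit}{\mathop{\mathrm{Crit}}\nolimits}
\newcommand{\reg}{{\mathrm{reg}}}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
}

\begin{document}

\title{Cuspidal curves and the growth of Zariski multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider irreducible complex plane curves with only nodes and ordinary cusps.
We construct, in degree at most $d$, at least $\exp(c\,d^2/(\log d)^8)$ such curves
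that have the same degree, the same numbers of nodes and of cusps, and pairwise
non-homeomorphic complements. We deduce that the largest Zariski multiplet of such
curves has $\exp(d^{2+o(1)})$ members.
\end{abstract}

\maketitle

\section{Introduction}

We consider \defi{cuspidal curves} in the complex projective plane $\Pp^2$, that is,
reduced curves whose singular points are nodes or ordinary cusps. Let
$V(d,\delta,\kappa)$ be the variety of irreducible cuspidal curves of degree $d$ with
$\delta$ nodes and $\kappa$ cusps. The homeomorphism type of the pair $(\Pp^2,C)$ is
constant on each connected component of $V(d,\delta,\kappa)$. Zariski \cite{Z1,Z2}
discovered that it is not constant on $V(6,0,6)$. Following Artal Bartolo \cite{Ar}, a
set of curves in one $V(d,\delta,\kappa)$ is a \defi{Zariski multiplet} if the pairs
$(\Pp^2,C)$ are pairwise non-homeomorphic.

Our problem is to find how large these multiplets can be. Let $Z(d)$ be the largest
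size of a Zariski multiplet of irreducible cuspidal curves of degree at most $d$. Let
$N(d)$ be the largest number of connected components of a variety
$V(d',\delta,\kappa)$ with $d'\le d$. Then $Z(d)\le N(d)$. See \cite{GLS} for a survey
of the geometry of these varieties.

Kulikov \cite{Ku} used pluricanonical branch curves to transfer to $N(d)$ the lower
bounds for the number of components of the moduli space of surfaces of general type.
L\"onne and Penegini \cite{LP1,LP2} obtained asymptotic lower bounds for $Z(d)$ from
surfaces isogenous to a product. If a point of multiplicity $d-3$ is allowed,
Degtyarev \cite{De} found exponentially many deformation families of irreducible curves
with the same singularities. He left open whether they differ topologically, and he
expected that much larger collections exist. To our knowledge no lower bound beyond
$\exp(d^{1+o(1)})$ has been published for irreducible curves, whatever their
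singularities.

We will prove that the right exponent is $2$, already in the setting of Zariski's example.

\begin{theorem}
\label{th:main}
There is a constant $c>0$ with the following property. For every large enough $d$ there
are $d'\le d$, $\delta$ and $\kappa$ such that $V(d',\delta,\kappa)$ contains at least
$$\exp\Big(c\,\frac{d^2}{(\log d)^8}\Big)$$
curves whose complements in $\Pp^2$ are pairwise non-homeomorphic.
\end{theorem}

Together with an elementary upper bound, this gives the growth of $\log Z(d)$ and of
$\log N(d)$ up to a power of $\log d$.

\begin{corollary}
\label{cor:growth}
For every large enough $d$,
$$c\,\frac{d^2}{(\log d)^8}\le \log Z(d)\le\log N(d)\le 2d^2\log(2d).$$
In particular $Z(d)$ and $N(d)$ are both $\exp(d^{2+o(1)})$.
\end{corollary}

\begin{remark*}
The irreducibility is the main difficulty. On a curve with many components, a singular
point can be named by the components that pass through it. On an irreducible cuspidal
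curve all the nodes look alike, and names have to come from the topology of the complement.
\end{remark*}

We now explain where these names come from. Our curves are branch curves of surfaces
$S\to\Pp^2$ with $A_1$ singularities. A class $\alpha\in H^1(S_\reg,\Ff_2^k)$ attaches
to each singular point of $S$ a vector of $\Ff_2^k$, its \defi{label}. We denote by
$\Lambda(S,\alpha)$ the set of non-zero labels. Precise definitions, including that of
a cuspidal cover, are in paragraph \ref{ssec:def}. The next theorem says that a positive
proportion of $\Ff_2^k$ can be prescribed to lie in $\Lambda(S,\alpha)$ or outside it,
with a branch curve of degree not much larger than $2^{k/2}$.

\begin{theorem}
\label{th:labels}
Let $t\ge1$, $m=2^{t+1}$ and $k=2t+4$. For every subset
$\Gamma\subset\Ff_2^t\times\Ff_2^t$ there are a cuspidal cover $S\to\Pp^2$ and a class
$\alpha\in H^1(S_\reg,\Ff_2^k)$ such that:
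\begin{enumerate}
  \item the cover has degree at most $384k^2$;
  \item its branch curve is irreducible, has at least two nodes, and has degree at most
  $2^{16}k^4m$;
  \item for $a,b\in\Ff_2^t$, the vector $(1,1,1,1,a,b)$ belongs to $\Lambda(S,\alpha)$
  if and only if $(a,b)\in\Gamma$.
\end{enumerate}
\end{theorem}

There are $2^{m^2/4}$ subsets $\Gamma$, and a given complement has far fewer covers of
such a small degree. This gives Theorem \ref{th:main}.

To prove Theorem \ref{th:labels} we first record $\Gamma$ in the way in which $m$
multitangent lines of a smooth curve lift to a double plane. This kind of datum appears in
the splitting graphs of Shirane \cite{Sh} and in the two-graphs of Bannai and
Yamamoto-Ohno \cite{BY}. It yields a surface $D$ with the required labels, but with a very
reducible branch curve. We then put $D$ in a singular threefold in which it is not a
Cartier divisor, and we replace it by a general residual surface $S$. The surface $S$
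keeps the labelled singular points of $D$, and its branch curve is irreducible and
cuspidal. The labels are carried by contact surfaces, as in the theory of even sets of
nodes of Beauville \cite{Be} and Catanese \cite{Ca}.

We leave two questions open. Is $\log Z(d)$ bounded below by a constant multiple of
$d^2$? Can multiplets of this size be distinguished by the fundamental group of the
complement alone?

\section{Tools}

\subsection{Definitions}
\label{ssec:def}

A \defi{cuspidal cover} is a finite surjective morphism $\pi:S\to\Pp^2$ with the following
local structure. Every point of $\Pp^2$ has an analytic neighborhood $O$, with coordinates
$(\xi,\zeta)$, such that $\pi^{-1}(O)$ is a disjoint union of copies of $O$ and of at most
one of the models
$$\{\tau^2=\xi\},\qquad \{\tau^2=\xi\zeta\},\qquad
\{\tau^2=\xi\}\sqcup\{\tau^2=\zeta\},\qquad \{\tau^3+\xi\tau+\zeta=0\}.$$
The branch curve has respectively a smooth point, a node, a node and a cusp. The surface $S$
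is singular only in the second model, where it has an $A_1$ point. We call such a point a
\defi{node} of $S$.

The link of a node of $S$ is a real projective $3$-space. Given
$\alpha\in H^1(S_\reg,\Ff_2^k)$, the \defi{label} of the node is the value of $\alpha$ on
the non-trivial loop of its link.

For a scheme $X$ over $\Pp^2$ we write $X_x$ for the fiber over $x$. If the fibers are curves,
$\Crit(X)$ is the set of points of $X$ that are singular in their fiber. If the fibers are
finite, a point is \defi{ramified} when its fiber is not reduced at that point. The word
\defi{general} always refers to a non-empty Zariski open set of choices.

\subsection{Weighted forms}

Let $m\le e\le r$ be positive integers. Let $V$ be the total space of
$\Oo(m)\oplus\Oo(e)\oplus\Oo(r)$ over $\Pp^2$, with fiber coordinates $u,w,y$. A \defi{form}
of degree $n$ is a weighted homogeneous polynomial of degree $n$ in
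$x=(x_0,x_1,x_2),u,w,y$, for the weights $1,m,e,r$. It is a section of the pull-back of
$\Oo(n)$, which we still write $\Oo(n)$. We use the same words on the total spaces of
$\Oo(m)$ and of $\Oo(m)\oplus\Oo(e)$. We will need two standard facts.

\begin{lemma}
\label{lem:forms}
\leavevmode
\begin{enumerate}
  \item If $Z\subset V$ is a finite subscheme of length at most $6$ and $n\ge5r$, then the
  forms of degree $n$ map onto $H^0(Z,\Oo(n))$.
  \item Suppose that the origin is the only common zero with $x=0$ of some given forms. Then
  the subscheme that they define is finite over $\Pp^2$. For three forms on $V$, of degrees
  $n_1,n_2,n_3$, its degree over $\Pp^2$ is $n_1n_2n_3/(mer)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms of degree $r$ embed $V$ in a projective space, where a subscheme of length at most
$6$ imposes independent conditions on quintics. For $n>5r$ we multiply by a power of a linear
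form in $x$ with no zero on $Z$. In (2) the graded quotient ring is a finite $\Cc[x]$-module
by Nakayama's lemma, and the degree is given by the weighted B\'ezout theorem.
\end{proof}

\subsection{Labels and the topology of the complement}

The next lemma bounds the number of sets of labels that one complement can carry. Its proof
uses the boundary of a neighborhood of the curve, as was done for line arrangements by Jiang
and Yau \cite{JY}.

\begin{lemma}
\label{lem:count}
Let $C$ be an irreducible cuspidal curve of degree $d$ with at least two nodes, and let
$n,k\ge1$. Consider all cuspidal covers $S\to\Pp^2$ of degree at most $n$ whose branch curve
$C'$ is irreducible, has at least two nodes, and has complement homeomorphic to
$\Pp^2\setminus C$. When $S$ and $\alpha\in H^1(S_\reg,\Ff_2^k)$ vary, the set
$\Lambda(S,\alpha)$ takes at most $n\,(n!\,2^{kn})^d$ values.
\end{lemma}

\begin{proof}
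Let $M$ be the boundary of a regular neighborhood of $C$. Near each singular point $x$ of $C$
it contains a torus $K_x$. At a node $\xi\zeta=0$ this is $|\xi|=|\zeta|=\epsilon$, and at a
cusp it is the boundary of a tubular neighborhood of the trefoil knot. These tori cut $M$ into
one trefoil exterior for each cusp, and a circle bundle over the normalization of $C$ with
$2\delta+\kappa\ge4$ discs removed.

All these pieces are Seifert fibered over orbifolds of negative Euler characteristic. The
fibers on the two sides of $K_x$ are not isotopic: at a node they are the meridians of the two
branches, and at a cusp they are the meridian and the Seifert fiber of the trefoil exterior.
Hence $M$ is a Haken manifold and the $K_x$ form its JSJ decomposition, which is unique up to
isotopy, see \cite[Section 1.6]{AFW}.

Let $\rho:X\to\Pp^2\setminus C$ be a finite covering and let $\alpha\in H^1(X,\Ff_2^k)$. We
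define $\Lambda'(\rho,\alpha)$ as the set of non-zero values of $\alpha$ on loops in
$\rho^{-1}(\bigcup K_x)$. If $(\rho,\alpha)$ is the restriction of a pair $(S,\alpha)$ with
branch curve $C$, then
$$\Lambda'(\rho,\alpha)=\Lambda(S,\alpha).$$
Indeed each such loop lies in a small neighborhood of a point of $S$, so its value is $0$ or the
label of that point. Conversely, in the model $\tau^2=\xi\zeta$ the loop
$\xi=\zeta=\tau=\epsilon e^{i\varphi}$, $0\le\varphi\le2\pi$, lies over $K_x$ and is the
non-trivial loop of the link.

Now let $h:\Pp^2\setminus C\to\Pp^2\setminus C'$ be a homeomorphism, and let $M'$ be the manifold
attached to $C'$. The ends of the two complements are collars on $M$ and $M'$. So $h|_M$ is
homotopic, in $\Pp^2\setminus C'$, to a homotopy equivalence $M\to M'$. By Waldhausen's theorem
\cite{Wa}, a homotopy equivalence between closed orientable Haken manifolds is homotopic to a
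homeomorphism. After an isotopy, this homeomorphism maps the JSJ tori of $M$ onto those of $M'$.
It follows that pulling back by $h$ does not change $\Lambda'$.

So every set $\Lambda(S,\alpha)$ in the statement equals $\Lambda'(\rho,\alpha')$ for some
covering $\rho:X\to\Pp^2\setminus C$ of degree at most $n$ and some class $\alpha'$. By the
Zariski--van Kampen theorem $\pi_1(\Pp^2\setminus C)$ has $d$ generators. There are therefore at
most $n\,(n!)^d$ such coverings. For each of them $H_1(X)$ is generated by $nd$ elements, so
there are at most $2^{knd}$ classes $\alpha'$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}
\label{lem:upper}
$V(d,\delta,\kappa)$ has at most $(2d)^{2d^2}$ connected components.
\end{lemma}

\begin{proof}
We may suppose that $\delta+\kappa\le d^2/2$. Let $\Omega$ be the set of tuples consisting of a
polynomial of degree at most $d$ on $\Cc^2$ and of $\delta+\kappa$ points of $\Cc^2$, such that
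the polynomial and its two first derivatives vanish at all the points, and its Hessian
determinant vanishes at the last $\kappa$ points. These are at most $2d^2$ equations of degree at
most $2d$. By B\'ezout's inequality $\Omega$ has at most $(2d)^{2d^2}$ irreducible components.

Let $\Omega^\circ$ be the Zariski open subset where the points are distinct, and the associated
projective curve of degree $d$ is reduced with total Milnor number at most $\delta+2\kappa$. Such a
curve has exactly $\delta$ nodes, $\kappa$ cusps and no other singularity. Each irreducible
component of $\Omega$ meets $\Omega^\circ$ in a connected set, along which the family of curves
is topologically trivial, see \cite{Di}. Finally each connected component of
$V(d,\delta,\kappa)$ is stable under projective transformations, so it contains a curve that comes
from $\Omega^\circ$.
\end{proof}

\section{Construction of the threefold}
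\label{sec:threefold}

We begin the proof of Theorem \ref{th:labels}. We fix $t,m,k,\Gamma$ as in its statement, and we set
$$e=4km,\qquad r=4ke=16k^2m.$$
Let $I$ and $I'$ be two copies of $\Ff_2^t$, so that $I\sqcup I'$ has $m$ elements and
$\Gamma\subset I\times I'$. We define vectors of $\Ff_2^k=\Ff_2^4\times\Ff_2^t\times\Ff_2^t$ by
$$v_a=(1,1,0,0,a,0)\ \text{ for } a\in I,\qquad v_b=(0,0,1,1,0,b)\ \text{ for } b\in I'.$$

\subsection{The double plane $T$}

Take $m$ distinct lines $L_a=\{\ell_a=0\}$, $a\in I\sqcup I'$, no three of them concurrent. Each
line carries $m-1$ intersection points. By interpolation there are forms $h_a\in\Cc[x]$ of degree
$m$ such that, at the point $L_a\cap L_b$,
$$h_a=-h_b\not=0\ \text{ if } (a,b) \text{ or } (b,a) \text{ is in } (I\times I')\setminus\Gamma,
\qquad h_a=h_b\not=0\ \text{ otherwise.}$$
The sections $h_a^2|_{L_a}$ agree at the intersection points. They define a section of $\Oo(2m)$
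on $\bigcup L_a$, which is the restriction of a form $F\in\Cc[x]$.

We add to $F$ the product of $\prod\ell_a$ with a general form of degree $m$. Then the curve $F=0$
is smooth. This follows from Bertini's theorem outside the lines. On the lines, $F$ has finitely
many zeros, and the differential of $\prod\ell_a$ does not vanish at them. We set
$$\Phi=u^2-F,\qquad T=\{\Phi=0\},\qquad E_a=\{\ell_a=0,\ u=h_a\}\subset T.$$
The surface $T$ is smooth. Let $\iota$ be its involution $u\mapsto-u$ and let $\eta$ be the class of
$\Oo(1)$. Every section of $\Oo(n)$ on $T$ is a form in $x,u$, and $m\eta$ is very ample.

The divisor of $\ell_a$ on $T$ is $E_a+\iota E_a$. Two curves $E_a$, $E_b$ meet if and only if
$h_a=h_b$ at $L_a\cap L_b$. In that case they meet transversally, at one point, where $u\not=0$.
In particular, for $(a,b)\in I\times I'$ they meet if and only if $(a,b)\in\Gamma$.

\begin{lemma}
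\label{lem:free}
For every $J\subset I\sqcup I'$, the classes $3m\eta-\sum_{a\in J}E_a$ and
$3m\eta+\sum_{a\in J}E_a$ are base point free.
\end{lemma}

\begin{proof}
The ideal of $\sum_JE_a$ is the product of the ideals $(\ell_a,u-h_a)$. Put
$\ell_J=\prod_J\ell_a$. At most two lines pass through any point, so this ideal is locally
generated by the forms
$$\ell_J,\qquad (u-h_a)\,\ell_J/\ell_a,\qquad (u-h_a)(u-h_b)\,\ell_J/(\ell_a\ell_b),$$
where $a\not=b$ are in $J$. Their degrees are at most $3m$, which proves the first assertion. For
the second one we apply $\iota$ and use $\sum_JE_a\sim|J|\eta-\sum_J\iota E_a$.
\end{proof}

\subsection{The nodal surface $D$}

For $1\le j\le k$ let $J_j$ be the set of $a$ such that the $j$-th coordinate of $v_a$ is $1$. We
will choose curves
$$A_j\in\Big|4m\eta-\sum_{a\in J_j}E_a\Big|\quad(1\le j\le k),\qquad
A_0\in\Big|2e\eta-\sum_aE_a-\sum_{j=1}^kA_j\Big|.$$
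All these systems are very ample by Lemma \ref{lem:free}. For the last one, write its class as
$$\Big(3m\eta-\sum_aE_a\Big)+\sum_{j=1}^k\Big(3m\eta+\sum_{a\in J_j}E_a\Big)+(k-3)m\eta.$$

\begin{lemma}
\label{lem:Y}
We can choose the $A_j$ smooth and irreducible, in such a way that
$Y=\sum_aE_a+\sum_{j=0}^kA_j$ is a reduced curve with normal crossings and that, for every
double point $z$ of $Y$, the point $\iota z$ is not a double point of $Y$.
\end{lemma}

\begin{proof}
We add the curves one at a time. Let $Y'$ be the union of those already chosen. We suppose that
$Y'$ has the stated properties and that $Y'\cap\iota Y'$ is finite. This is true for $\sum E_a$.

A general member $A$ of the next system is smooth and irreducible, is transverse to $Y'$, and
avoids $Y'\cap\iota Y'$ and the double points of $Y'$. It is different from $\iota A$ and from the
components of $\iota Y'$. So $Y'\cup A$ meets its image under $\iota$ in a finite set. Suppose that
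$z$ and $\iota z$ are double points of $Y'\cup A$. Both lie on $Y'$, hence on $Y'\cap\iota Y'$, hence
not on $A$. They are then double points of $Y'$, a contradiction.
\end{proof}

Let $\theta$ be a form of degree $2e$ with divisor $Y$ on $T$. For $1\le j\le k$ let $\theta_j$ be a
form of degree $4m$ with divisor $A_j+\sum_{J_j}E_a$. There is a form $\theta_j'$ such that
$\theta=\theta_j\theta_j'$ on $T$. We define
$$D=\{\Phi=0,\ w^2=\theta\}.$$
This surface is finite over $\Pp^2$, and it is \'etale over $\Pp^2$ outside the curve
$R_D=D\cap\{uw=0\}$. Its singular points are $A_1$ points, one above each double point of $Y$; we
call them the nodes of $D$. By Lemma \ref{lem:Y}, we have $u\not=0$ at each node, so the fiber of
$D$ has length $2$ there, and distinct nodes lie in distinct fibers. There are at least two nodes,
since $E_a$ meets $E_b$ when $a,b$ are both in $I$ or both in $I'$.

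To a node $z$ we attach the vector $v(z)\in\Ff_2^k$ whose $j$-th coordinate is $1$ if and only if
$\theta_j(z)=\theta_j'(z)=0$. This happens when $\theta_j$ vanishes on exactly one of the two
components of $Y$ through $z$. Let us assign $v_a$ to $E_a$, the $j$-th basis vector to $A_j$ for
$j\ge1$, and $0$ to $A_0$. Then $v(z)$ is the sum of the vectors of these two components. All the
assigned vectors are distinct, so $v(z)\not=0$. A sum of two of them begins with $(1,1,1,1)$ only
if it is $v_a+v_b$ with $a\in I$, $b\in I'$. Therefore
\begin{equation}
\label{eq:labels}
(1,1,1,1,a,b)=v(z)\text{ for some node $z$ of $D$}\iff(a,b)\in\Gamma.
\end{equation}

\subsection{The smooth threefold $U$}

Let $P$ be a general form in $x,u$ of degree $2e-2m$, and set
$$\Theta=\theta+P\Phi,\qquad U=\{w^2=\Theta\}.$$
Then $D$ is the divisor $\Phi=0$ of $U$.

The surface $\Theta=0$ is smooth. Outside $T$ this is Bertini's theorem. At a smooth point of $Y$
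the restriction of $\Theta$ to $T$ has non-zero differential. At a double point of $Y$ we have
$\partial_u\Theta=\partial_u\theta+2uP\not=0$, because $u\not=0$ and $P$ is general. Hence $U$ is
smooth and irreducible, and its fibers are smooth at the nodes of $D$. They are also smooth at the
points of $D\setminus R_D$, where they contain a reduced Cartier divisor.

The coefficient of $u^{8k}$ in $\Theta$ is a non-zero constant. So every fiber $U_x$ is a reduced
plane curve, and its singular points have multiplicity $2$. The general fiber is smooth, so
$\dim\Crit(U)\le1$.

\subsection{Contact surfaces}

For $1\le i\le4k$ we put $j=\lceil i/4\rceil$ and
$$l_i=p_i^2\,\theta_j+2p_iq_i\,w+q_i^2\,\theta_j'+\lambda_i\Phi.$$
Here $p_i,q_i\in\Cc[x]$ have degrees $e-2m$ and $2m$, and $\lambda_i$ is a form in $x,u$ of degree
$2e-2m$. So $l_i$ has degree $2e$. On $D$ we have $w^2=\theta_j\theta_j'$. Hence, if $i$ and $i'$
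give the same $j$,
$$l_il_{i'}=\big(p_ip_{i'}\theta_j+(p_iq_{i'}+q_ip_{i'})w+q_iq_{i'}\theta_j'\big)^2\quad\text{on }D.$$
Let $H$ be the product of the expressions in parentheses over the $2k$ pairs
$(i,i')=(1,2),(3,4),\ldots$ It has degree $r$ and does not depend on the $\lambda_i$. There is a
form $\Psi$ such that
\begin{equation}
\label{eq:Psi}
l_1\cdots l_{4k}=H^2+\Phi\Psi\quad\text{on }U.
\end{equation}
We set $\Sigma=\{\Phi=H=\Psi=0\}\subset U$.

\begin{lemma}
\label{lem:contact}
If we choose first the $p_i,q_i$ and then the $\lambda_i$ in a general way, the following hold.
\begin{enumerate}
  \item No $l_i$ vanishes identically on $D$ or on a curve contained in $\Crit(U)$. The surfaces
  $\{l_i=0\}\subset U$ are finite over $\Pp^2$. In $U\setminus D$ they are smooth and have normal
  crossings.
  \item Let $z$ be a node of $D$ and $j=\lceil i/4\rceil$. If the $j$-th coordinate of $v(z)$ is $0$,
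  then $l_i(z)\not=0$. If it is $1$, then $l_i$ vanishes on $U$ at $z$ to order exactly $1$.
  \item At each node of $D$, the forms $H$ and $\Psi$ vanish on $U$ to order at least~$2$.
  \item The set $\Sigma$ is finite, and $\Sigma\cap R_D$ is the set of nodes of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_i=D\cap\{l_i=0\}$; it depends only on $p_i,q_i$. At a given point of $D$ where $\theta_j$ or
$\theta_j'$ is non-zero, $l_i$ is non-zero for general $p_i,q_i$. This applies to every point of $D$
other than a node. Choosing the pairs $(p_i,q_i)$ one after the other, we obtain that the sets
$Z_i\cap R_D$ and $Z_i\cap Z_{i'}$ ($i\not=i'$) are finite, and that $Z_i\cap Z_{i'}\cap R_D$
contains only nodes.

(1) A curve contained in $\Crit(U)\cap D$ lies in $R_D$, and we have just dealt with these. On
$U\setminus D$ the forms $\lambda_i\Phi$ have no common zero, so Bertini's theorem applies. The
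non-zero solutions of $w^2=\Theta$ with $x=0$ form finitely many $\Cc^*$-orbits, on which
$\Phi=u^2\not=0$. Since $\lambda_i$ contains the monomial $u^{8k-2}$ with a general coefficient,
$l_i$ does not vanish on these orbits. The finiteness follows from Lemma \ref{lem:forms}.

(2) The first case follows from the beginning of the proof. In the second case
$\theta_j,\theta_j',w$ are local coordinates on $U$ at $z$, and $\Phi$ vanishes to order $2$. It
suffices to take $p_i(z)\not=0$.

(3) As $v(z)\not=0$, at least four of the $l_i$ and two of the factors of $H$ vanish at $z$. By
\eqref{eq:Psi} the product $\Phi\Psi$ has order at least $4$, while $\Phi$ has order exactly $2$.

(4) The zero set of $H$ on $D$ is $\bigcup Z_i$. On $D$ we have
$$\Psi=\Psi_0+\sum_i\lambda_i\prod_{i'\not=i}l_{i'},$$
where $\Psi_0$ does not depend on the $\lambda_i$. So at a given point of $Z_i$ that lies on no
other $Z_{i'}$, the form $\Psi$ is non-zero for general $\lambda_i$. We apply this to one such point
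on each component of $Z_i$, and to the points of $Z_i\cap R_D$ other than the nodes. The nodes
belong to $\Sigma$ by (3).
\end{proof}

\subsection{The singular threefold $W$}

Let $\pi:W\to\Pp^2$ be defined in $V$ by
$$W=\{w^2=\Theta,\ y^2=l_1\cdots l_{4k}\}.$$
It is a double cover of $U$, irreducible by Lemma \ref{lem:contact}(1). On $W$ the relation
\eqref{eq:Psi} becomes
\begin{equation}
\label{eq:W}
(y-H)(y+H)=\Phi\Psi.
\end{equation}
So $W$ contains a copy $D^+=\{\Phi=0,\ y=H\}$ of $D$. We identify $\Sigma$ with its preimage in $W$.
Let $\Sigma'\subset W$ be the set of points that lie over a zero of some $l_i$ in $\Crit(U)$, or over
a common zero of three of the $l_i$ in $U\setminus D$. This set is finite and disjoint from $\Sigma$.
We put $W^\circ=W\setminus(\Sigma\cup\Sigma')$.

\begin{lemma}
\label{lem:W}
\leavevmode
\begin{enumerate}
  \item The singular locus of $W^\circ$ is a smooth curve $\Delta$. At each point of $\Delta$ exactly
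  two of the $l_i$ vanish, and $W$ is locally the product of $\Delta$ with an $A_1$ surface
  singularity.
  \item The morphism $\pi$ is flat with reduced fibers, and $\dim\Crit(W)\le1$. Every point of
  $\Crit(W)\cap W^\circ$ is a plane curve singularity of multiplicity $2$ of its fiber.
  \item The ideal $\mathcal{I}=(y-H,\Phi)$ is invertible on $W\setminus\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $y\not=0$, the map $W\to U$ is \'etale. So for the local assertions in (1) and (2) we only
consider points of $W^\circ$ with $y=0$.

(1) Over $U\setminus D$ this follows from the normal crossings. Over $D$ we have $\Phi=H=0$. As the
point is not in $\Sigma$, we have $\Psi\not=0$ and $d\Phi\not=0$ on $U$. So $H^2+\Phi\Psi$ has
non-zero differential, and $W$ is smooth.

(2) The fiber $W_x$ is a double cover of $U_x$ with finitely many branch points. It is a
generically reduced complete intersection curve, so it is reduced, and $\pi$ is flat. The singular
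locus of $W$ has dimension at most $1$, so the general fiber is smooth and $\dim\Crit(W)\le1$.
Below a point of $W^\circ$ with $y=0$ the curve $U_x$ is smooth. There $W_x$ has an equation
$y^2=\phi(\tau)$, where $\tau$ is a coordinate on $U_x$.

(3) At a point of $D^+\setminus\Sigma$, either $y+H$ or $\Psi$ is non-zero. By \eqref{eq:W} one of
the two generators of $\mathcal{I}$ is then a multiple of the other.
\end{proof}

\section{The residual surface and its branch curve}

We now finish the proof of Theorem \ref{th:labels}. Let $\Ll=\mathcal{I}\otimes\Oo(6r)$, a line
bundle on $W\setminus\Sigma$. Let $\Vv$ be the space of pairs of forms $(f,g)$ of degrees $5r$ and
$6r-2m$. Such a pair gives the section
$$s=f\cdot(y-H)-g\cdot\Phi$$
of $\Ll$. By Lemma \ref{lem:forms}:
\begin{itemize}
  \item[$(*)$] the map $\Vv\to H^0(Z,\Ll)$ is onto for every finite subscheme
  $Z\subset W\setminus\Sigma$ of length at most $6$.
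\end{itemize}
We take $(f,g)$ general. We define $S$ as the closure in $W$ of the zero scheme of $s$, seen as a
section of $\Ll$. In other words, the form $s$ cuts on $W$ the divisor $D^+ +S$.

The non-zero solutions with $x=0$ of the two equations of $W$ form finitely many $\Cc^*$-orbits, on
which $u\not=0$. Since $g$ contains a power of $u$ with a general coefficient, $s$ does not vanish
on them. So $W\cap\{s=0\}$ is finite over $\Pp^2$, and so is $S$.

\subsection{The singular points of $S$}
\label{ssec:sing}

By $(*)$ and Bertini's theorem, $S$ avoids $\Sigma'$, is smooth in $W^\circ\setminus\Delta$, is
transverse to $\Delta$, and meets $\Crit(W)$ in a finite set. By Lemma \ref{lem:W}(1), the points of
$S\cap\Delta$ are $A_1$ points of $S$. Moreover no component of $S$ lies in $D^+$ or in a surface
$l_i=0$.

Let $z\in\Sigma$. We trivialize $\Oo(1)$ near $z$. We have $f(z)\not=0$, and the function
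$\beta=g/f$ takes a general value at $z$. The equation $s=0$ reads $y=H+\beta\Phi$, and
\eqref{eq:W} then becomes $\Phi\cdot(\beta^2\Phi+2\beta H-\Psi)=0$. So the projection to $U$ identifies
the germ $(S,z)$ with the hypersurface
\begin{equation}
\label{eq:S}
\beta^2\Phi+2\beta H-\Psi=0.
\end{equation}
By Lemma \ref{lem:contact}(4) there are two cases.

\paragraph{Case $z\notin R_D$.}
Let $\partial$ be a derivation along the smooth fiber of $U$, non-zero at $z$. Then
$\partial\Phi(z)\not=0$. As $\Phi$ and $H$ vanish at $z$, the derivative of \eqref{eq:S} at $z$ is
$$\beta(z)^2\,\partial\Phi(z)+2\beta(z)\,\partial H(z)-\partial\Psi(z).$$
It is non-zero for general $\beta(z)$. So $S$ is \'etale over $\Pp^2$ at $z$.

\paragraph{Case where $z$ is a node of $D$.}
By Lemma \ref{lem:contact}(3), the left side of \eqref{eq:S} has order at least $2$. Its quadratic
part is $\beta(z)^2\Phi_2+2\beta(z)H_2-\Psi_2$, where the index denotes the quadratic part at $z$.
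The quadratic form $\Phi_2$ is non-degenerate. It is non-zero on the tangent line to the fiber of $U$,
because the fiber of $D$ has length $2$. Both properties persist for general $\beta(z)$. So $z$ is an
$A_1$ point of $S$, at which the fiber of $S$ has length $2$.

\medskip

Thus $S$ is a normal surface, flat over $\Pp^2$. Its singular points are $A_1$ points: the nodes of
$D$ and the points of $S\cap\Delta$.

\subsection{The surface $S$ is a cuspidal cover}

We use dimension counts, as for generic projections of smooth surfaces (see \cite{CF}). By $(*)$, if
a family of subschemes of $W^\circ$ of length $\nu\le6$ has dimension less than $\nu$, then $S$
contains no member of this family.

We apply this to subschemes of the fibers of $\pi$. A smooth point of a fiber supports one subscheme
of each length. A plane curve singularity of multiplicity $2$ supports a one-dimensional family of
subschemes of length $2$. Its subschemes of length $3$ also form a family of dimension at most one.
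Indeed only one of them is not curvilinear, and a curvilinear one is determined by its tangent
line, which must lie in the tangent cone, and by one more parameter. So $S$ contains none of the
following subschemes of $W_x\cap W^\circ$, for any $x$.
\begin{itemize}
  \item A subscheme supported at smooth points of the fiber, whose connected components have
  lengths $(4)$, $(3,2)$ or $(2,2,2)$. These families have dimensions $3$, $4$ and $5$.
  \item A subscheme of length $3$ supported at a point of $\Crit(W)$. This family has dimension at
  most $2$.
  \item Two disjoint connected subschemes of length $2$, one of them supported at a point of
  $\Crit(W)$. This family has dimension at most $3$.
  \item A connected subscheme of length $2$ in one of the finitely many fibers that contain a node of
  $D$. This family has dimension $1$.
\end{itemize}
The only ramified points of $S$ outside $W^\circ$ are the nodes of $D$, and they lie in distinct
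fibers. So a non-reduced fiber $S_x$ falls under one of two cases.

\paragraph{Case of one ramified point, of length $2$.}
Near this point $S$ has an equation $\tau^2=\phi$, with $\phi$ a function on the base. If $S$ is smooth
there, $\phi$ is a local coordinate. If $S$ has an $A_1$ point, $\phi$ has a non-degenerate critical
point. We get the first two models of paragraph \ref{ssec:def}.

\paragraph{Case of lengths $(3)$ or $(2,2)$.}
The ramified points then lie in the open set $W^{*}=W^\circ\setminus\Crit(W)$, where $\pi$ is smooth.
By the Weierstrass preparation theorem, $S$ has near them the equation $\tau^3+\xi\tau+\zeta=0$, or the
two equations $\tau_1^2=\xi$ and $\tau_2^2=\zeta$. Here $\xi,\zeta$ are functions on the base that
vanish at $x$, and we must show that they are local coordinates.

The subschemes $Z$ of type $(3)$ are parametrized by the smooth threefold $W^{*}$. Those of type
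$(2,2)$ are parametrized by the smooth fourfold of pairs of distinct points of $W^{*}$ in the same
fiber. On these varieties the spaces $H^0(Z,\Ll)$ form vector bundles of ranks $3$ and $4$, which are
generated by $\Vv$ because of $(*)$. So the zero scheme of the section induced by $s$ is finite and
reduced. Locally this zero scheme is $\tau=\xi=\zeta=0$ in the first case, and
$\tau_1=\tau_2=\xi=\zeta=0$ in the second. Hence $(\xi,\zeta)$ are coordinates, and we get the last two
models.

\medskip

So $S\to\Pp^2$ is a cuspidal cover. Its branch curve $C$ has a node below each node of $D$, hence at
least two nodes.

\subsection{Irreducibility of the branch curve}

Let $R_s$ be the set of ramified points of $S$ in $W^{*}$. All but finitely many ramified points of $S$
lie in $R_s$, so $C$ is the closure of $\pi(R_s)$. It is enough to prove that $R_s$ is irreducible.

For $z\in W^{*}$ let $Z_z$ be the subscheme of length $2$ of the fiber supported at $z$. Then $z\in R_s$
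if and only if $s$ vanishes on $Z_z$. By $(*)$, the set $R_s$ is a smooth curve for general $s$. By $(*)$
again, applied to $Z_z\sqcup Z_{z'}$, the set
$$\mathcal{R}=\{(z,z',s)\in W^{*}\times W^{*}\times\Vv\mid z\not=z',\ z\in R_s,\ z'\in R_s\}$$
is a vector bundle over the complement of the diagonal in $W^{*}\times W^{*}$. Hence $\mathcal{R}$ is
irreducible.

Let $\Vv'\subset\Vv$ be a non-empty Zariski open set over which the $R_s$ are smooth curves and form a
topologically locally trivial family. The part of $\mathcal{R}$ over $\Vv'$ is connected. The condition
that $z$ and $z'$ lie in the same connected component of $R_s$ defines a non-empty open and closed subset
of this part. So the condition always holds. The smooth curve $R_s$ is therefore connected, hence
irreducible.

\subsection{The degrees}

The scheme $X=W\cap\{s=0\}$ is defined in $V$ by three forms of degrees $2e$, $2r$ and $6r$, and it
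contains $S$. By Lemma \ref{lem:forms} the degree $n$ of $S$ over $\Pp^2$ satisfies
$$n\le\frac{2e\cdot2r\cdot6r}{mer}=\frac{24r}{m}=384k^2.$$
The Jacobian determinant of these three forms with respect to $(u,w,y)$ is a form of degree
$7r+e-m\le8r$. It vanishes at the ramified points of $S$. It does not vanish identically on any component
of $S$, since $X$ and $S$ coincide outside $D^+$. Its norm from $S$ to $\Pp^2$ is therefore a non-zero form
of degree at most $8rn$ that vanishes on $C$. So
$$\deg C\le128k^2m\cdot384k^2\le2^{16}k^4m.$$

\subsection{The labels}

By Lemma \ref{lem:contact}(1) no two of the $l_i$ vanish on a common surface of $U$. Their product is the
square $y^2$ on $W$, so the divisor of each $l_i$ on $W_\reg$ is even. Now $S_\reg$ is contained in
$W_\reg$, except for finitely many points. So the divisor of $l_i$ on $S_\reg$ is even as well.

The local square roots of $l_i$, which are sections of $\Oo(e)$, thus form an unramified double covering of
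$S_\reg$. Let $\alpha_j\in H^1(S_\reg,\Ff_2)$ be the class of this covering for $i=4j$, and let
$$\alpha=(\alpha_1,\ldots,\alpha_k)\in H^1(S_\reg,\Ff_2^k).$$
Since $S$ is normal, the $j$-th coordinate of the label of a node $z$ is $0$ if and only if $l_{4j}$ is a
square in the analytic local ring of $S$ at $z$.

\paragraph{Case $z\in S\cap\Delta$.}
Only two of the $l_i$ vanish at $z$, and a unit is a square. So the label has at most two non-zero
coordinates, and it does not begin with $(1,1,1,1)$.

\paragraph{Case where $z$ is a node of $D$.}
We use Lemma \ref{lem:contact}(2). If the $j$-th coordinate of $v(z)$ is $0$, then $l_{4j}$ is a unit. If
it is $1$, then $l_{4j}$ has order $1$ on $U$. By paragraph \ref{ssec:sing}, the germs $(S,z)$ and $(U,z)$
have the same Zariski tangent space. So $l_{4j}$ lies in the maximal ideal of $(S,z)$ but not in the square
of this ideal, and it is not a square. Hence the label of $z$ is $v(z)$.

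\medskip

Assertion (3) of Theorem \ref{th:labels} now follows from \eqref{eq:labels}. This ends the proof of that
theorem.

\section{Growth of the multiplets}

We prove Theorem \ref{th:main}. Let $t$ be large, and put
$$m=2^{t+1},\qquad k=2t+4,\qquad n_0=384k^2,\qquad d_0=2^{16}k^4m.$$
For each of the $2^{m^2/4}$ subsets $\Gamma$, Theorem \ref{th:labels} gives a pair
$(S_\Gamma,\alpha_\Gamma)$ and an irreducible cuspidal branch curve $C_\Gamma$ of degree at most $d_0$.
The set $\Lambda(S_\Gamma,\alpha_\Gamma)$ determines $\Gamma$. By Lemma \ref{lem:count}, a given
homeomorphism type of $\Pp^2\setminus C_\Gamma$ occurs for at most
$$n_0\,(n_0!\,2^{kn_0})^{d_0}=2^{O(k^7m)}$$
subsets $\Gamma$.

The triple formed by the degree and the numbers of nodes and cusps of $C_\Gamma$ takes at most $d_0^5$
values. So one variety $V(d',\delta,\kappa)$ with $d'\le d_0$ contains at least
$$2^{\,m^2/4-O(k^7m)}\ge2^{\,m^2/5}$$
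curves with pairwise non-homeomorphic complements. The inequality holds for large $t$, because
$k=O(\log m)$.

Given a large $d$, we take the largest $t$ such that $d_0\le d$. When $t$ increases by $1$, the number
$d_0$ is multiplied by a bounded factor. Hence $m\ge c'\,d/(\log d)^4$ for a constant $c'>0$, and Theorem
\ref{th:main} follows.

A homeomorphism of pairs restricts to a homeomorphism of the complements, so these curves form a Zariski
multiplet. With Lemma \ref{lem:upper} this proves Corollary \ref{cor:growth}.

\end{document}
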